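\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the threshold shift\\ for percolation with sparse reinforcements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Select rows and columns of the first quadrant of the square lattice at random, with geometric spacings. Open the sites where two selected lines cross with probability $p$, and all other sites with probability $q$. Borel, S\'a, Sanchis and Silva proved that for every $p>p_c$ there is $q<p_c$ at which this model percolates.

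We give a short and direct proof of their theorem. It uses neither Hoffman's theorem on stretched lattices, nor the estimates for Brochette percolation, nor near-critical scaling. The multiscale analysis is reduced to a recursion for one moment of an i.i.d.\ sequence, and the same recursion reproves Hoffman's theorem.
\end{abstract}

\noindent\textbf{MSC2020:} 60K35, 82B43\\
\textbf{Keywords:} random environment, inhomogeneous percolation, renormalization

\section{Introduction}

\subsection{Background and motivation}

Critical Bernoulli percolation on the square lattice has no infinite cluster, and one may ask how little must be added to create one. By the argument of Aizenman and Grimmett \cite{AG}, it is enough to raise the parameter on a set with bounded gaps, and this even leaves room to lower the parameter everywhere else. Duminil-Copin, Hil\'ario, Kozma and Sidoravicius \cite{Brochette} reached the same conclusion for the Brochette model, in which randomly selected columns are reinforced and the gaps are unbounded. Recently, Borel, S\'a, Sanchis and Silva \cite{BSSS} showed that it suffices to reinforce the sites where randomly selected rows and columns cross.

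Their proof rests on two substantial earlier results. The first is a crossing estimate from \cite{Brochette}, which relies on near-critical percolation theory. It is proved there for bond percolation with whole columns reinforced, and its adaptation to isolated sites is indicated in \cite{BSSS} but not written out. The second is Hoffman's theorem \cite{H} that a lattice stretched at random in both directions has a percolating phase. The simplest proof of it known to us, by Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST2}, takes two multiscale inductions, each of some length. To reach Hoffman's setting, \cite{BSSS} passes through several auxiliary models, using the comparison results of \cite{GS}, \cite{LSS} and \cite[Lemma 9]{Brochette}.

The proof given here uses none of these results. Its inputs are the critical Russo--Seymour--Welsh (RSW) bounds and four general tools: the FKG inequality, Russo's formula, the OSSS inequality and Menger's theorem.

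\subsection{The model}

Let $(\xi^x_k)_{k\ge1}$ and $(\xi^y_k)_{k\ge1}$ be independent sequences of i.i.d.\ geometric variables with parameter $\rho\in(0,1]$. The selected columns, the selected rows and the \textbf{environment} are
\[
\cC=\{\xi^x_1+\dots+\xi^x_k:k\ge0\},\qquad
\cR=\{\xi^y_1+\dots+\xi^y_k:k\ge0\},\qquad
\Xi=\cC\times\cR .
\]
Thus each positive integer lies in $\cC$ independently with probability $\rho$, and likewise for $\cR$. We write $\mu_\xi$ for the law of the environment and $\bbE$ for the corresponding expectation.

Under $\bbP^\Xi_{p,q}$, the sites of $\bbZ^2_+$ are open independently, with probability $p$ on $\Xi$ and $q$ off $\Xi$. The event that the origin lies on an infinite open nearest-neighbor path is denoted by $\{o\longleftrightarrow\infty\}$. Homogeneous site percolation has the same critical point $p_c$ on $\bbZ^2_+$ as on $\bbZ^2$, and $\bbP_{p_c}$ is its law at that point.

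\subsection{Results}

We prove the main theorem of \cite{BSSS}, which is Theorem 1 there. The results of that paper on heavy-tailed spacings are not considered.

\begin{theorem}[Borel, S\'a, Sanchis and Silva]\label{main}
For every $\rho\in(0,1]$ and $\eps\in(0,1-p_c]$ there is $\delta>0$ such that
\[
\bbP^\Xi_{p_c+\eps,\,p_c-\delta}(o\longleftrightarrow\infty)>0\qquad\text{for $\mu_\xi$-almost every }\Xi .
\]
\end{theorem}

The main simplification is in the renormalization. A block of the next scale is formed only from a stretch with \emph{no} defect at the current scale. Everything between two consecutive blocks is summarized by one number, the cost of crossing it. These costs remain i.i.d., and no lengths or distances between defects need to be controlled. A second simplification is at the initial scale. There the OSSS inequality replaces near-critical theory, and a crude surgery, whose paths come from Menger's theorem, turns out to be enough.

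Several ideas are borrowed. As in \cite{BSSS}, the plan of working at $q=p_c$ on one scale and then finding $\delta$ by continuity is that of \cite{Brochette}. So is the idea of moving a pivotal site by RSW estimates, with an enhancement so weak that the measure is locally comparable to the critical one. Blocks chosen by inspecting the environment go back to \cite{BDS}, and Basu and Sly \cite{BS} use i.i.d.\ blocks of random length with recursive bounds on the tail of a passage probability. Weights that accumulate when defects merge and diminish from scale to scale appear in \cite{H,KSV,HSST2}. Gluing crossings inside many parallel strips is used for disorder in one direction in \cite{HSST}. Exploration from a random starting place, and its use with the OSSS inequality, are standard; see \cite{SS,DRT}.

Section \ref{s:main} reduces Theorem \ref{main} to two propositions, which are proved in Sections \ref{s:renorm} and \ref{s:local}. Section \ref{s:further} records two by-products.

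\section{Threshold shift - proof of Theorem \ref{main}}\label{s:main}

\subsection{Notation and standard tools}

Intervals are finite sets of consecutive integers, lengths count sites, and distances are in the $\ell^\infty$ norm. For intervals $I$ and $I'$, let $[I,I']$ be the smallest interval containing both. A $*$-path is a path that may also take diagonal steps. For a rectangle $D$, let $\cH(D)$ and $\cV(D)$ be the events that an open path in $D$ crosses it horizontally and vertically, respectively. By duality, $\cH(D)$ fails exactly when a closed $*$-path crosses $D$ vertically. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\medskip\noindent\textbf{Gluing.} A horizontal and a vertical crossing of the same rectangle meet. Hence, for disjoint intervals $I_0<\dots<I_k$ with $k\geq1$, any interval $J$ and any product measure $\bbP$, the FKG inequality gives
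\begin{equation}\label{glue}
\bbP\big(\cH([I_0,I_k]\times J)\big)\ \ge\ \prod_{0\le i<k}\bbP\big(\cH([I_i,I_{i+1}]\times J)\big)\prod_{0<i<k}\bbP\big(\cV(I_i\times J)\big).
\end{equation}

\medskip\noindent\textbf{RSW bounds} \cite{Russo,Kesten} (see also \cite[Theorem 1.1]{Zeng}). There is $\sigma\in(0,1/2)$ such that, under $\bbP_{p_c}$, every $2n\times n$ rectangle is crossed the long way by an open path with probability at least $2\sigma$. The same holds for closed $*$-paths. We use two standard consequences, obtained by gluing and by open circuits in dyadic annuli. First, for open paths as well as for closed $*$-paths,
\begin{equation}\label{long}
\bbP_{p_c}(\text{an $\ell\times w$ rectangle is crossed between its sides of length $w$})\ge e^{-C(1+\ell/w)}.
\end{equation}
Second, for some $a\in(0,1)$,
\begin{equation}\label{arm}
\bbP_{p_c}(\text{a closed $*$-path from a given site reaches distance $n$})\le Cn^{-a}.
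\end{equation}

\medskip\noindent\textbf{The OSSS inequality} \cite[Theorem 3.1]{OSSS}. Let $\bbP$ be any product measure on the states of finitely many sites. Suppose that a randomized algorithm decides an event $A$ by querying sites one at a time, and queries each site with probability at most $\lambda$. Then
\begin{equation}\label{osss}
\bbP(A)\big(1-\bbP(A)\big)\le\lambda\sum_u\bbP(u\text{ is pivotal for }A).
\end{equation}

\medskip\noindent\textbf{Menger's theorem} \cite[Section 3.3]{Diestel}. Let $v,x_1,\dots,x_4$ be distinct vertices of a finite graph. Suppose that, after deleting any three vertices other than $v$, there is still a path from $v$ to some $x_i$. Then there are four paths from $v$, one to each $x_i$, that are disjoint except at $v$.

\subsection{Outline of the proof}

The first proposition says that a sparse reinforcement makes crossings likely at one large scale $L$. Throughout the paper,
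\[
r=r(L)=2\big\lceil(\log L)^{5/4}\big\rceil .
\]
The exponent is chosen so that $r^{2/3}=o(\log L)$ and $\log L=o(r)$.

\begin{proposition}\label{local}
Let $\eps\in(0,1-p_c]$ and $\eta>0$, and let $L$ be large enough in terms of $\eps$ and $\eta$. Let $D$ be a rectangle of height $L$ and width $L$ or $2L$. If every $r\times r$ square in $D$ meets $\Xi$, then
\[
\bbP^\Xi_{p_c+\eps,\,p_c}(\cH(D))>1-\eta .
\]
\end{proposition}

The second proposition is a criterion for percolation. A \textbf{chain} is a sequence of disjoint intervals $I_0<I_1<\cdots$ in $\bbZ_+$, together with \textbf{costs} $m_0,m_1,\ldots\in[1,\infty)$. The cost $m_i$ measures the difficulty of getting from $I_i$ to $I_{i+1}$.

\begin{definition}\label{adm}
Fix $p$, $q$ and an integer $K$. Two chains $(I_i,m_i)_{i\ge0}$ and $(J_j,n_j)_{j\ge0}$, determined by the environment, form a \textbf{$K$-admissible pair} if the following conditions hold.
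\begin{enumerate}
\item[(a)] The costs $m_i$ are i.i.d., and $\bbE[m_0^4;\,m_0>1]\le K^{-2}$.
\item[(b)] For almost every $\Xi$ and all $i,j$,
\[
\bbP^\Xi_{p,q}\big(\cH(I_i\times J_j)\big)\ge1-K^{-2},\qquad
\bbP^\Xi_{p,q}\big(\cH([I_i,I_{i+1}]\times J_j)\big)\ge\frac{1-K^{-2}}{m_i}.
\]
\item[(c)] Conditions (a) and (b) also hold with the axes exchanged, that is, for the costs $n_j$ and the events $\cV(I_i\times J_j)$ and $\cV(I_i\times[J_j,J_{j+1}])$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{criterion}
Let $p,q>0$. If there is a $2^{14}$-admissible pair, then $\bbP^\Xi_{p,q}(o\longleftrightarrow\infty)>0$ for $\mu_\xi$-almost every $\Xi$.
\end{proposition}

\subsection{The block construction}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=2^{14}$. Divide the positive integers into blocks $(kL,(k+1)L]$, $k\ge0$. Call a block \textbf{good} if each of its subintervals of length $r/2$ meets $\cC$, and \textbf{bad} otherwise. Blocks are bad independently, with probability $\theta_L\le L(1-\rho)^{r/2}$, which tends to $0$ as $L\to\infty$.

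Let $I_0<I_1<\cdots$ be the good blocks, let $g_i$ be the number of bad blocks between $I_i$ and $I_{i+1}$, and put $m_i=\sigma^{-3g_i}$. Define $(J_j,n_j)$ from $\cR$ in the same way. The costs $m_i$ are i.i.d., and
\[
\bbE[m_0^4;\,m_0>1]\le\sum_{g\ge1}(\sigma^{-12}\theta_L)^g\xrightarrow[L\to\infty]{}0 .
\]
Fix $L$ so large that (a) holds and Proposition \ref{local} applies with $\eta=K^{-2}$.

Let $D$ have height $L$ and width $L$ or $2L$. Up to translation there are finitely many possibilities for $(D,\Xi\cap D)$, and for each of them the probability of $\cH(D)$ is continuous in $q$. By the RSW bound and Proposition \ref{local}, there is therefore a deterministic $\delta\in(0,p_c)$ such that
\[
\bbP^\Xi_{p_c+\eps,\,p_c-\delta}(\cH(D))\ge
\begin{cases}
1-K^{-2}&\text{if every $r\times r$ square in $D$ meets $\Xi$},\\
\sigma&\text{in all cases}.
\end{cases}
\]
The same bounds hold with the axes exchanged.

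The first bound applies to $I_i\times J_j$, and also to $[I_i,I_{i+1}]\times J_j$ when $g_i=0$. When $g_i\ge1$, apply \eqref{glue} to the $g_i+2$ blocks that make up $[I_i,I_{i+1}]$. The second bound shows that $\cH([I_i,I_{i+1}]\times J_j)$ has probability at least $\sigma^{2g_i+1}\ge1/m_i$. This proves (b), and (c) follows by symmetry. Proposition \ref{criterion} now gives the theorem.
\end{proof}

\section{Renormalization - proof of Proposition \ref{criterion}}\label{s:renorm}

In this section $\bbP=\bbP^\Xi_{p,q}$. Given a $K$-admissible pair with $K\ge2^{14}$, we construct a $2K$-admissible pair.

For $b\ge0$, the $b$-th \textbf{batch} consists of the indices $bK\le i<(b+1)K$. Its span and its weight are
\[
\hat I_b=[I_{bK},I_{(b+1)K-1}],\qquad M_b=2\prod_{i=bK}^{(b+1)K-1}m_i .
\]
A batch is \textbf{clean} if all its costs equal $1$. By (a), the cost vectors of the batches are i.i.d., and
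\begin{equation}\label{clean}
\mu_\xi(\text{a given batch is not clean})\le K\cdot K^{-2}=1/K .
\end{equation}
Let $b_0<b_1<\cdots$ be the clean batches. The new chain is
\[
I'_i=\hat I_{b_i},\qquad m'_i=\max\Big\{1,\ K^{-1/2}\prod_{b_i<b<b_{i+1}}M_b\Big\}.
\]
Define $(J'_j,n'_j)$ from $(J_j,n_j)$ in the same way. By symmetry, only (a) and (b) need to be checked.

\subsection{Controlling the costs}

\begin{lemma}\label{costs}
The new pair satisfies (a) with $2K$ in place of $K$.
\end{lemma}

\begin{proof}
The strings of batches between consecutive clean batches are i.i.d., hence so are the $m'_i$. Summing over the nonempty set of indices whose cost exceeds $1$, we get
\[
\beta:=\bbE[M_0^4;\ \text{batch $0$ is not clean}]\le16\sum_{k\ge1}\binom Kk K^{-2k}\le\frac{32}K .
\]
If $m'_0>1$, the string between $b_0$ and $b_1$ consists of $g\ge1$ batches, none of them clean. Summing over $g$ gives
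\[
\bbE[(m'_0)^4;\,m'_0>1]\le K^{-2}\sum_{g\ge1}\beta^g\le\frac{64}{K^3}\le(2K)^{-2}.\qedhere
\]
\end{proof}

\subsection{Controlling the crossings}

\begin{lemma}\label{crossings}
The new pair satisfies (b) with $2K$ in place of $K$.
\end{lemma}

\begin{proof}
Let $b\le b'$. By \eqref{glue} and admissibility, for every $j$,
\begin{equation}\label{strip}
\bbP\big(\cH([\hat I_b,\hat I_{b'}]\times J_j)\big)\ \ge\ \prod_{i=bK}^{(b'+1)K-1}\frac{(1-K^{-2})^2}{m_i}\ \ge\ \frac1{M_b\cdots M_{b'}},
\end{equation}
since $(1-K^{-2})^{2K}\ge1-2/K\ge1/2$. Each new interval $J'_j$ contains $K$ disjoint old ones, and the corresponding strips are crossed independently. Therefore
\[
\bbP\big(\cH([\hat I_b,\hat I_{b'}]\times J'_j)\big)\ge1-\exp\Big(-\frac K{M_b\cdots M_{b'}}\Big).
\]
For $b=b'=b_i$ the product of the weights is $2$, so $\bbP(\cH(I'_i\times J'_j))\ge1-e^{-K/2}$. For $b=b_i$ and $b'=b_{i+1}$ it is at most $4\sqrt K\,m'_i$, so
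\[
\bbP\big(\cH([I'_i,I'_{i+1}]\times J'_j)\big)\ge1-\exp\Big(-\frac{\sqrt K}{4m'_i}\Big)\ge\frac{1-e^{-\sqrt K/4}}{m'_i},
\]
by concavity of $x\mapsto1-e^{-x}$. Finally, $e^{-K/2}\le e^{-\sqrt K/4}\le(2K)^{-2}$ for $K\ge2^{14}$.
\end{proof}

\subsection{The infinite cluster}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $K_k=2^{14+k}$. Iterating the construction gives a $K_k$-admissible pair for every $k\ge0$. Denote the first intervals of its two chains by $I^k$ and $J^k$. By \eqref{clean} and the Borel--Cantelli lemma, for almost every $\Xi$ batch $0$ is clean in both chains at all large levels $k$. Fix such an environment.

For large $k$, the interval $I^{k+1}$ is then the span of batch $0$ at level $k$, so $I^k\subset I^{k+1}$. Likewise $J^k\subset J^{k+1}$. Admissibility and the first inequality in \eqref{strip} give
\[
\bbP\big(\cV(I^k\times J^k)\big)\ge1-K_k^{-2},\qquad
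\bbP\big(\cH(I^{k+1}\times J^k)\big)\ge1-2/K_k .
\]
By Borel--Cantelli again, $\bbP$-almost surely all but finitely many of these crossings exist. A horizontal crossing of $I^{k+1}\times J^k$ meets every vertical crossing of $I^k\times J^k$ and of $I^{k+1}\times J^{k+1}$. Since $|I^{k+1}|\ge K_k$, the crossings join up into an infinite open cluster.

Some site $x$ thus has $\bbP(x\longleftrightarrow\infty)>0$. A fixed path from $o$ to $x$ is open with positive probability, and the FKG inequality gives $\bbP(o\longleftrightarrow\infty)>0$.
\end{proof}

\section{The initial scale - proof of Proposition \ref{local}}\label{s:local}

Let $L$ be large, and let $D$ and $\Xi$ be as in Proposition \ref{local}. For $0\le t\le r^{-2}$, put
\[
\bbP^t=\bbP^\Xi_{p_c+t,\,p_c},\qquad f(t)=\bbP^t(\cH(D)),\qquad \pi_t(u)=\bbP^t(u\text{ is pivotal for }\cH(D)).
\]
Russo's formula reads $f'(t)=\sum_{v\in\Xi\cap D}\pi_t(v)$. The next lemma, proved in Section \ref{s:move}, compares this with the sum over all sites.

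\begin{lemma}\label{move}
For every $u\in D$ there is $v\in\Xi\cap D$, within distance $2r$ of $u$, such that
\[
\pi_t(u)\le e^{-cr}+e^{Cr^{2/3}}\pi_t(v)\qquad\text{for all }t\in[0,r^{-2}].
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{local}]
Choose a row of $D$ uniformly at random. Query its sites, and keep querying the $*$-neighbors in $D$ of the closed sites found. This decides $\cH(D)$, because a vertical closed $*$-crossing meets every row. A site at distance $d\ge2$ from the row is queried only if one of its eight $*$-neighbors starts a closed $*$-path reaching distance $d-1$. Since $\bbP^t$ dominates $\bbP_{p_c}$, this has probability at most $Cd^{-a}$ by \eqref{arm}. Averaging over the row, we see that each site is queried with probability at most $CL^{-a}$.

The RSW bound gives $f(t)\ge\sigma$. Hence \eqref{osss} and Lemma \ref{move} yield, for large $L$,
\begin{align*}
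\sigma\big(1-f(t)\big)\le CL^{-a}\sum_{u\in D}\pi_t(u)
&\le CL^{-a}\Big(2L^2e^{-cr}+(4r+1)^2e^{Cr^{2/3}}f'(t)\Big)\\
&\le L^{-1}+L^{-a/2}f'(t).
\end{align*}
The last step uses $\log L=o(r)$ and $r^{2/3}=o(\log L)$. Now average over $t\in[0,r^{-2}]$. As $f$ is nondecreasing with values in $[0,1]$,
\[
\sigma\big(1-f(r^{-2})\big)\le L^{-1}+r^2L^{-a/2}\xrightarrow[L\to\infty]{}0 .
\]
Since $r^{-2}\le\eps$ for large $L$, the proposition follows by monotonicity.
\end{proof}

\subsection{Wiring a box}

To make $v$ pivotal we shall lead four arms to it across a box of side of order $r$. Prescribing them site by site would cost $e^{-Cr}$, which is too much. We therefore leave most of their length to RSW crossings.

\begin{lemma}\label{wire}
Let $r$ be large, let $B$ be a rectangle with side lengths between $2r$ and $6r$, and suppose that $v+[-4,4]^2\subset B$. Let $S_1,\dots,S_4\subset B$ be disjoint horizontal or vertical segments of four sites, with $S_i$ starting at a boundary site $x_i$ of $B$. Then, with $\bbP_{p_c}$-probability at least $e^{-Cr^{2/3}}$, each $x_i$ is joined in $B\setminus\{v\}$ to a neighbor of $v$, by an open path for $i=1,2$ and by a closed $*$-path for $i=3,4$.
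\end{lemma}

\begin{proof}
Let $w$ be the least odd integer with $w\ge r^{1/3}$, and tile $\bbZ^2$ by $w\times w$ \textbf{cells}. Choose five $5w\times5w$ squares in $B$, called \textbf{patches}, containing $S_1,\dots,S_4$ and $v+[-4,4]^2$, respectively. In each patch choose a $4\times4$ array of cells. The four rows and four columns of $B$ through the centers of these cells are called \textbf{tracks}. Let $G$ be the subgraph of $\bbZ^2$ induced by the five patches and the at most $40$ tracks.

\medskip\noindent\textit{Step 1. The graph $G$ contains paths $\gamma_i$ from $v$ to $x_i$, $1\le i\le4$, that are disjoint except at $v$.}

Delete three sites other than $v$, and call a segment \textbf{intact} if it contains none of them. Among any four disjoint segments, one is intact. In particular, each patch is crossed by an intact horizontal track and by an intact vertical track. Every horizontal track meets every vertical one, so the union $F$ of the intact tracks is connected.

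Any intact segment $S$ of four sites in a patch is still connected to $F$. Indeed, one of the four lines of the patch that cross $S$ perpendicularly is intact, and this line meets an intact track. Now one of $S_1,\dots,S_4$ is intact, and so is one of the four segments $\{v+e,\dots,v+4e\}$, where $e$ is a unit lattice vector. Thus $v$ is still connected to some $x_i$, and Menger's theorem applies.

\medskip\noindent\textit{Step 2. Giving the paths their states.}

Call a cell \textbf{plain} if it lies in $B$, meets no patch, and meets exactly one track. Any other cell meeting $G$ meets a patch, contains the crossing of two tracks, or contains an end of a track. So there are at most $C$ such cells. Consequently the plain cells form at most $C$ maximal runs along the tracks, which we call \textbf{corridors}.

The corridors are disjoint rectangles of width $w$ and length at most $6r$, and $G$ meets each of them only in its midline. The sites of a midline have degree at most $2$ in $G$, and the paths $\gamma_i$ have their endpoints in patches. Hence a path $\gamma_i$ that meets a corridor runs along its whole midline, and no other $\gamma_j$ meets that corridor.

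Let the state of $\gamma_i$ be open for $i=1,2$ and closed for $i=3,4$. For each $i$, require the following.
\begin{itemize}
\item The sites of $\gamma_i\setminus\{v\}$ outside the corridors have the state of $\gamma_i$.
\item In each corridor used by $\gamma_i$, all sites of the two end sides have that state. Moreover, these sides are joined within the corridor by an open path if $i\le2$, and by a closed $*$-path if $i\ge3$.
\end{itemize}
These requirements produce the four connections. The first concerns at most $Cw^2$ sites. By \eqref{long} and the FKG inequality, the second has probability at least $e^{-C(w+r/w)}$ in each corridor. They involve disjoint sets of sites, so they all hold with probability at least $e^{-C(w^2+r/w)}\ge e^{-Cr^{2/3}}$.
\end{proof}

\subsection{Moving a pivotal site}\label{s:move}

Arms that reach a box near one of its corners may block each other; see \cite{BBR} for difficulties of this kind in enhancement arguments. We avoid them by choosing among $r$ concentric boxes.

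\begin{proof}[Proof of Lemma \ref{move}]
Surround $D$ by a \textbf{frame}, consisting of one layer of auxiliary sites. Declare its top and bottom rows closed, corners included, and its left and right sides open. In $D$ together with the frame, $\cH(D)$ occurs exactly when an open path joins the left and right sides of the frame. It fails exactly when a closed $*$-path joins the top and bottom rows.

By the assumption on $\Xi$, there is $v\in\Xi$ within distance $r+4$ of $u$ such that $v+[-4,4]^2\subset D$. For integers $2r\le s<3r$, let
\[
B_s=D\cap(u+[-s,s]^2).
\]
This rectangle contains $v+[-4,4]^2$, and its side lengths are between $2r$ and $6r$. Let $\Gamma_s$ be the ring of sites at distance $1$ from $B_s$. Each of them lies in $D$ or in the frame.

Let $\cT_s$ be the event that all sites of $\Gamma_s\cap D$ within distance $5$ of a corner of $\Gamma_s$ are closed. It involves at most $44$ sites, all at distance $s+1$ from $u$. The $r$ events $\cT_s$ are therefore independent, each has probability at least $c$, and
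\begin{equation}\label{tidy}
\bbP^t(\text{no $\cT_s$ occurs})\le e^{-cr}.
\end{equation}

Let $\cE_s$ be the event that there are distinct sites $y_1,\dots,y_4\in\Gamma_s$, at distance at least $5$ from the corners of $\Gamma_s$, with the following connections outside $B_s$. Open paths join $y_1$ and $y_2$ to the left and right sides of the frame, respectively, and closed $*$-paths join $y_3$ and $y_4$ to its top and bottom rows. This event depends only on the sites of $D\setminus B_s$.

\medskip\noindent\textit{Step 1. If $u$ is pivotal and $\cT_s$ occurs, then $\cE_s$ occurs.}

Since $u$ is pivotal, open paths lead to it from the left and right sides of the frame, and closed $*$-paths lead to it from the top and bottom rows (the state of $u$ itself being ignored). Stop each of these arms just before it first enters $B_s$, at a site of $\Gamma_s$.

Consider a corner of $\Gamma_s$ and the two groups of five ring sites that follow it, one in each direction. Each group lies entirely in $D$ or entirely in one side of the frame, so on $\cT_s$ its sites have a common state. The corner has the state of at least one group: if the corner lies in $D$ then so do both groups, and otherwise one group lies in the same side of the frame as the corner. Hence an arm ending at distance less than $5$ from a corner can be continued along $\Gamma_s$, through sites of its own state, to distance $5$.

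The four resulting endpoints are distinct. Indeed, sites with different states are different, while $y_1=y_2$ or $y_3=y_4$ would give a crossing that avoids $u$, contradicting pivotality.

\medskip\noindent\textit{Step 2. We have $\pi_t(v)\ge e^{-Cr^{2/3}}\,\bbP^t(\cE_s)$.}

Fix a configuration on $D\setminus B_s$ for which $\cE_s$ occurs, and choose $y_1,\dots,y_4$ accordingly. Let $S_i$ consist of the first four sites of $B_s$ met when moving straight inward from $y_i$. These segments are disjoint, because the $y_i$ are distinct and at distance at least $5$ from the corners.

On the event of Lemma \ref{wire} for $B_s$, all four arms extend to neighbors of $v$. Opening $v$ then completes an open horizontal crossing, and closing it completes a closed vertical $*$-crossing. So $v$ is pivotal. Since $t\le r^{-2}$, the ratio of the $\bbP^t$-probability to the $\bbP_{p_c}$-probability of any configuration in $B_s$ is at least
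\[
\Big(1-\frac{t}{1-p_c}\Big)^{36r^2}\ge c .
\]
Thus $v$ is pivotal with conditional probability at least $e^{-Cr^{2/3}}$, as claimed.

\medskip
Combining \eqref{tidy} with the two steps gives
\[
\pi_t(u)\le e^{-cr}+\sum_{2r\le s<3r}\bbP^t(\cE_s)\le e^{-cr}+r\,e^{Cr^{2/3}}\pi_t(v),
\]
and the factor $r$ is absorbed by increasing $C$.
\end{proof}

\section{Further remarks}\label{s:further}

\subsection{Hoffman's theorem}

Section \ref{s:renorm} uses only planarity, the FKG inequality and the independence of disjoint rectangles, so it applies equally to bond percolation. In the stretched lattice, the edge from $(i,j)$ to $(i+1,j)$ is open with probability $p^{\xi^x_{i+1}}$, and the edge from $(i,j)$ to $(i,j+1)$ with probability $p^{\xi^y_{j+1}}$. Suppose that each sequence of spacings is i.i.d.\ with a finite exponential moment.

Take $K=2^{14}$, $I_i=\{i\}$ and $J_j=\{j\}$. Put $m_i=1$ if $p^{\xi^x_{i+1}}\ge1-K^{-2}$ and $m_i=p^{-\xi^x_{i+1}}$ otherwise, and define $n_j$ likewise. A rectangle with one site is always crossed, so (b) holds. By dominated convergence, $\bbE[m_0^4;\,m_0>1]\to0$ as $p\uparrow1$. The pair is therefore $K$-admissible for $p$ close to $1$, and the model percolates for almost every environment. This is Hoffman's theorem \cite{H,HSST2}.

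\subsection{Dependence between rows and columns}

Every estimate on the environment above concerns one chain at a time. Theorem \ref{main} therefore holds for any joint law of $\cC$ and $\cR$ with the given marginals, for instance when $\cC=\cR$.

\end{document}
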